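\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The noise threshold for instantaneous everywhere-blowup\\ of parabolic SPDEs}
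\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper concerns the equation
\[
 \partial_t u=\tfrac12\Delta u+b(u)+\sigma(u)\dot W\qquad\text{on }(0,\infty)\times\R^d,
\]
with bounded, uniformly positive initial data. The coefficient $\sigma(u)$ grows like $u^\gamma$
for an arbitrary $\gamma>1$. The noise is white in time, and its spatial correlation has a
singularity of order $\alpha\in[0,2)$. For bounded $\sigma$, the Osgood condition on $b$ is
known to force instantaneous blowup at every point of the line. We prove that superlinear noise
prevents this blowup for all drifts below the power
\[
 \nu=1+\frac{4(\gamma-1)}{2-\alpha},
\]
and that this power is sharp. If $\int_1^\infty b(y)y^{-\nu-1}\,\d y<\infty$, then the minimal
solution has finite mean at all times, with a bound that does not depend on the initial data.
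If $b(y)$ exceeds $y^\nu$ by a suitable power of $\log y$, then the minimal solution is infinite at every
$t>0$ and $x\in\R^d$. For $b(u)=u^\beta$ and space-time white noise on $\R$, the two cases are
$\beta<4\gamma-3$ and $\beta>4\gamma-3$. The result holds on both sides of Mueller's exponent
$\gamma=3/2$, and below that exponent the finite solution is a continuous random field solution.
The main ingredient is a weak-type inequality (Proposition \ref{pr:weak}), which says that the noise
removes mass at the rate of an absorption term $u^\nu$.
\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic heat equation
\begin{equation}\label{SHE}\left[\begin{split}
 &\partial_t u(t,x)=\tfrac12\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x)
   &&\text{for $t>0$, $x\in\R^d$},\\
 &u(0,x)=u_0(x)&&\text{for $x\in\R^d$}.
\end{split}\right.\end{equation}
The function $u_0$ is non-random, bounded, continuous and nonnegative. The noise is centered and
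Gaussian, with
\[
 \mathrm{Cov}[\dot W(t,x),\dot W(s,y)]=\delta_0(t-s)f(x-y).
\]
Write $p_t(x)=(2\pi t)^{-d/2}\exp\{-|x|^2/(2t)\}$ and $P_tg=p_t*g$.
The following hypotheses are in force in all that follows.

\begin{assumption}\label{A:noise}
 $f$ is a nonnegative, nonnegative-definite, tempered measure. For some $\alpha\in[0,2)$, the function
 $k(t)=(p_t*f)(0)$ satisfies $k(t)\asymp t^{-\alpha/2}$ on $(0,1]$. Also, $k(t)\to0$ as $t\to\infty$.
\end{assumption}
\begin{assumption}\label{A:sigma}
 $\sigma:[0,\infty)\to[0,\infty)$ is nondecreasing and vanishes exactly at $0$. There are $\gamma>1$ and $C>0$
 such that, for all $y\ge1$, we have $\sigma(y)\ge y^\gamma/C$ and the Lipschitz constant of $\sigma$ on
 $[0,y]$ is at most $Cy^{\gamma-1}$.
\end{assumption}
\begin{assumption}\label{A:b}
 $b:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz.
\end{assumption}

Space-time white noise on the line satisfies Assumption \ref{A:noise} with $\alpha=1$. Other examples are
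$f(x)=|x|^{-\alpha}$ with $0<\alpha<2\wedge d$, and nonzero continuous correlations that vanish at
infinity, for which $\alpha=0$.

A \emph{random field solution} is a predictable field such that
\begin{equation}\label{mild}
 u(t,x)=P_tu_0(x)+\int_0^tP_{t-s}[b(u(s))](x)\,\d s
 +\int_{(0,t)\times\R^d}p_{t-s}(x-y)\sigma(u(s,y))\,W(\d s\,\d y).
\end{equation}
Stochastic integrals are only required to have a.s.\ finite quadratic variation.
We also use the weak form. Given a random Radon measure $\eta\ge0$ on $[0,\infty)\times\R^d$, we say that
a predictable field $w\ge0$ \emph{solves \eqref{SHE} with sink $\eta$} if
\begin{equation}\label{weak}
 \int\varphi(0,y)u_0(y)\,\d y+\iint\left[w\,(\partial_s+\tfrac12\Delta)\varphi+b(w)\varphi\right]\d s\,\d y
 +\iint\varphi\,\sigma(w)\,\d W=\iint\varphi\,\d\eta
\end{equation}
a.s.\ for each $\varphi\in C_c^\infty(\R\times\R^d)$, with time integrals over $[0,\infty)$. A \emph{weak solution} is one with $\eta=0$.

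The theory of Walsh \cite{Walsh} and Dalang \cite{Dalang} does not cover \eqref{SHE}, and on the whole space one
cannot localize by stopping when the supremum becomes large. We therefore work with a minimal solution.
Call a pair of globally Lipschitz functions on $\R$ an \emph{$n$-truncation} if it agrees with $(b,\sigma)$ on $[0,n]$.
We show in \S3 that, for $n\ge\|u_0\|_\infty$, the solutions of all $n$-truncated equations have an infimum $u_n$.
This field solves \eqref{SHE} with downward reflection at height $n$, and it increases with $n$.

\begin{definition}
 The \emph{minimal solution} of \eqref{SHE} is $u=\lim_{n\to\infty}u_n$, with values in $[0,\infty]$.
 Following \cite{FKN}, we say that it \emph{blows up everywhere and instantaneously} if, with probability one,
 $u=\infty$ on all of $(0,\infty)\times\R^d$.
\end{definition}

This is the analogue, for superlinear $\sigma$, of the minimal solution in \cite{FKN}. It is also the stochastic
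version of the proper solution of Baras and Cohen \cite{BC} and Galaktionov and V\'azquez \cite{GV}, which is used to
distinguish complete from incomplete blowup in PDEs.

Foondun, Khoshnevisan and Nualart \cite{FKN} studied white noise on $\R$, with $\sigma$ bounded above and away from zero.
They proved that the Osgood condition $\int_1^\infty\d y/b(y)<\infty$ implies instantaneous everywhere-blowup, and
left open the question of a sharp result for other $\sigma$. Joseph and Ovhal \cite{JO1} obtained instantaneous
explosion for a class of Lipschitz $\sigma$, and everywhere-blowup when $\sigma(u)=u$ and $b(u)=u\log^{1+\theta}(1+u)$ with $\theta>3$.
In the other direction, they proved global existence on $\R$ for $b(u)=u\log(1+u)$ and
$\sigma(u)\lesssim u\log^\theta(1+u)$ with $\theta<1/4$ \cite{JO2}. See also \cite{CFHS} for integrable initial data.
As far as we know, the existing global existence results for \eqref{SHE} with $b\ge0$ on the whole space all require the Osgood
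condition to fail.

More is known for white noise on a bounded interval or a circle. When $b=0$ and $\sigma(u)=u^\gamma$, the supremum explodes with
positive probability if and only if $\gamma>3/2$ \cite{Mueller91,MS,Mueller00,Salins1}. For $b(u)=u^\beta$, Salins \cite{Salins2}
showed that the noise prevents explosion when $\beta<2\gamma-1$ and $\gamma\le3/2$. The exponent $4\gamma-3$ appears on the explosive side in the
work of Salins and Zhang \cite{SZ}, who were guided by a condition in \cite{JO1}. They proved explosion with positive
probability for $\gamma<3/2$ and $\beta>\max(1,4\gamma-3)$, and conjectured that there is none in the remaining region with $\gamma<3/2$.
Chen and Zhang \cite{CZ} prove non-explosion on bounded domains when the noise is a single Brownian motion.

We determine the threshold power for everywhere-blowup on $\R^d$, for all $\gamma>1$. Set
\begin{equation}\label{nu}
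 \nu=1+\frac{4(\gamma-1)}{2-\alpha}.
\end{equation}

\begin{theorem}\label{th:finite}
 Suppose that
 \begin{equation}\label{Dini}
  \int_1^\infty\frac{b(y)}{y^{\nu+1}}\,\d y<\infty.
 \end{equation}
 Then there is a constant $C$, independent of $u_0$, such that for all $t,h>0$ and $x\in\R^d$,
 \[
  \E\,u(t,x)\le C\left(1+\|u_0\|_\infty\wedge t^{-1/(\nu-1)}\right),\qquad
  \int_t^{t+1}\P\{u(s,x)>h\}\,\d s\le \frac{C(1+\|u_0\|_\infty)}{h^{\nu}}.
 \]
\end{theorem}

\begin{theorem}\label{th:blowup}
 Suppose that $\inf u_0>0$ and
 \begin{equation}\label{big}
  \lim_{y\to\infty}\frac{b(y)}{y^\nu(\log y)^{2/(2-\alpha)}}=\infty.
 \end{equation}
 Then the minimal solution blows up everywhere and instantaneously. Moreover, there is no $t>0$ for which
 \eqref{SHE} has a nonnegative continuous weak solution on $[0,t]\times\R^d$.
\end{theorem}

The next result describes the sense in which the finite field of Theorem \ref{th:finite} satisfies the equation.

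\begin{theorem}\label{th:solves}
 Assume \eqref{Dini}.
 \begin{enumerate}
 \item The minimal solution solves \eqref{SHE} with a sink that vanishes on the open set where $u$ is locally bounded.
 \item If $\gamma<1+(2-\alpha)/(2d)$, or equivalently $\nu<1+2/d$, then the sink is zero, and $u$ is a.s.\ finite and
 continuous on $[0,\infty)\times\R^d$. In this case $u$ is a global random field solution.
 \end{enumerate}
\end{theorem}

For power coefficients and white noise we obtain the following.

\begin{corollary}\label{cor}
 Consider $\partial_tu=\frac12\partial_x^2u+u^\beta+u^\gamma\dot W$ on $\R$, where $\dot W$ is space-time white noise,
 $\beta,\gamma>1$, and $\inf u_0>0$.
 \begin{enumerate}
 \item If $\beta>4\gamma-3$, then the minimal solution blows up everywhere and instantaneously.
 \item If $\beta<4\gamma-3$, then $\sup_{t,x}\E\,u(t,x)<\infty$. If in addition $\gamma<3/2$, then $u$ is a continuous global
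 random field solution.
 \end{enumerate}
\end{corollary}

Every drift in Corollary \ref{cor} satisfies the Osgood condition, so that condition no longer decides the matter when the
noise is superlinear. In fact, every polynomial drift is controlled by a sufficiently high power of noise. This includes drifts
$u^\beta$ with $\beta\ge3$, which require $\gamma>3/2$. In that range the noise itself is known to cause explosion of the supremum, and
Theorem \ref{th:finite} says that the blowup nevertheless remains incomplete.

\begin{remark}
 The condition $k(t)\to0$ is used only in a zero-one law in the proof of Theorem \ref{th:blowup}. Theorems \ref{th:finite} and
 \ref{th:solves} therefore apply to periodic white noise, $f=\sum_{j\in\mathbb Z}\delta_{2\pi j}$. This gives non-explosion on the circle for
 $\beta<4\gamma-3$ and $\gamma<3/2$, which covers the interior of the region in the conjecture of \cite{SZ}.
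\end{remark}

We do not settle the critical power $\beta=\nu$, which lies in the logarithmic gap between \eqref{Dini} and \eqref{big}.
We make no claim about uniqueness among all solutions, or about the size of the sink when $\nu\ge1+2/d$.

Here is the idea of the proofs. At height $h$, the noise changes $u$ by an amount of order $h$ in the time $\tau$ for which
$h^{2\gamma-2}\tau^{1-\alpha/2}=1$, that is, $\tau=h^{1-\nu}$. The drift needs time $h/b(h)$ to do the same.
When the drift is faster, a barrier argument produces higher and higher plateaus that spread at unbounded speed.
This gives Theorem \ref{th:blowup}.

When the noise is faster, we use the fact that a positive solution of $\d X=X^\gamma\,\d B$ is a strict local martingale and so loses
mean; see for example \cite{DS}. We show that local averages of $u_n$ of size $h$ lose a fixed fraction of their mean in time
$h^{1-\nu}$, uniformly in $n$. The total loss cannot exceed the total mass supplied by the initial data and the drift, and this limits the time that the
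averages spend above $h$. The main step is to pass from averages to point values. Thin spikes can be high while carrying almost no
mass, and we control them by a contraction argument across all heights. The result bounds the reaction by a small multiple of the mass
supplied, which closes the estimate. No control of the supremum is needed, and this is why $\gamma$ and $d$ are unrestricted.
The use of the mass as a semimartingale, with its quadratic variation bounded from below by Jensen's inequality, is taken from
\cite{MS,Mueller00,Salins2}.

The paper is organized as follows. In \S2 we collect estimates for stochastic convolutions, and in \S3 we construct the fields $u_n$.
The weak-type inequality is proved in \S4 and the barrier argument is given in \S5. The three theorems are deduced in \S6.

We write $\|X\|_q$ for the norm in $L^q(\Omega)$, $(\F_t)$ for the filtration, and $\B(x,r)$ for a closed ball.
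For a space-time field $F$, we put
\[
 F^*(t,x)=\sup\{|F(s,y)|:\ s\in[0,t],\ y\in\B(x,1)\}.
\]
Constants $c,C$ may change from line to line. In \S\S4--6 they never depend on $n$.

\section{Local suprema of stochastic convolutions}

\subsection{A maximal inequality}

Let $\langle g,h\rangle_f=\iint g(y)h(y-z)\,\d y\,f(\d z)$ and $|g|_f^2=\langle g,g\rangle_f$. The martingale $\iint g\,\d W$ has quadratic
variation $\int|g(s)|_f^2\,\d s$. Since $f$ is nonnegative definite, $k$ is nonincreasing and $p_t*f\le k(t)$. In particular,
$k(t)\asymp t^{-\alpha/2}$ on every bounded interval. The inequality $2g(y)g(y')\le g(y)^2+g(y')^2$ gives
$|p_t(x-\cdot)g|_f^2\le k(t)P_t(g^2)(x)$. Hence, by the Burkholder--Davis--Gundy and Minkowski inequalities, for $q\ge2$ and predictable $\rho$,
\begin{equation}\label{BDG}
 \left\|\int_{(0,t)\times\R^d}p_{t-s}(x-y)\rho(s,y)\,W(\d s\,\d y)\right\|_q^2
 \le4q\int_0^tk(t-s)\,P_{t-s}\!\left(\|\rho(s,\cdot)\|_q^2\right)(x)\,\d s.
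\end{equation}
For $m\ge0$ define
\[
 Z_m(t,x)=\int_{(0,t)\times\R^d}\e^{-m(t-s)}p_{t-s}(x-y)\rho(s,y)\,W(\d s\,\d y),
\]
and put $\omega=(2+\alpha)/4<1$ and $q_0=8(d+4)/(2-\alpha)$.

\begin{lemma}\label{lem:max}
 Let $T\ge1$, $t\le T$, $q\ge q_0$ and $\lambda\ge0$. The following hold for a continuous version of $Z_m$, with constants that depend on the noise
 only through $\alpha$ and an upper bound for $\sup_{s\le T}s^{\alpha/2}k(s)$.
 \begin{enumerate}
 \item[(i)] $\E[Z_0^*(t,x)^q]\le C_{q,T}\int_0^tP_{3T}(\E|\rho(s,\cdot)|^q)(x)\,\d s$.
 \item[(ii)] If $\|\rho(s,y)\|_q\le s^{-(1-\omega)/2}\e^{\lambda|y|}$, then $\|Z_0^*(T,x)\|_q\le C_{q,T,\lambda}\e^{\lambda|x|}$.
 \item[(iii)] If $\|\rho(s,y)\|_q\le1$, then $\|Z_m^*(T,x)\|_q\le C_T\sqrt q\,(1+m)^{-(1-\omega)/2}$.
 \end{enumerate}
 In particular, if $|\rho|\le1$, then $\P\{Z_0^*(T,x)>a\}\le C_T\exp(-a^2/C_T)$ for all $a>0$.
\end{lemma}

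\begin{proof}
 We use the factorization method \cite{DKZ} with $\theta=(2-\alpha)/8$. It gives
 \begin{align*}
  Z_m(t,x)&=\frac{\sin\pi\theta}{\pi}\int_0^t(t-s)^{\theta-1}\e^{-m(t-s)}P_{t-s}Y(s)(x)\,\d s,\\
  Y(s,y)&=\int_{(0,s)\times\R^d}(s-r)^{-\theta}\e^{-m(s-r)}p_{s-r}(y-z)\rho(r,z)\,W(\d r\,\d z).
 \end{align*}
 If $r\le T$ and $|x'-x|\le1$, then $p_r(x'-y)\le Cr^{-d/2}p_{2T}(x-y)$. Since $\theta q\ge d+4$, Jensen's and H\"older's inequalities yield
 \[
  Z_m^*(t,x)^q\le C^q\int_0^tP_{2T}(|Y(s)|^q)(x)\,\d s.
 \]
 Since $2\theta+\alpha/2=\omega$, \eqref{BDG} yields
 \[
  \|Y(s,y)\|_q^2\le Cq\int_0^s(s-r)^{-\omega}\e^{-2m(s-r)}P_{s-r}\!\left(\|\rho(r,\cdot)\|_q^2\right)(y)\,\d r.
 \]
 Parts (ii) and (iii) follow by inserting the assumed bounds. Part (i) follows from Jensen's inequality and the bound
 $p_{2T+r}\le Cp_{3T}$ for $r\le T$. The tail estimate follows from (iii) by optimizing over $q$.
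\end{proof}

\subsection{Scaling and ergodicity}\label{sec:scaling}

Let $h>0$ and $\ell\in(0,1]$. If $w$ satisfies \eqref{SHE}, then $h^{-1}w(s+\ell^2t,z+\ell x)$ satisfies an equation of the same form with coefficients
\begin{equation}\label{scaling}
 y\mapsto \ell^2h^{-1}b(hy)\qquad\text{and}\qquad y\mapsto\ell^{1-\alpha/2}h^{-1}\sigma(hy),
\end{equation}
and with $k(t)$ replaced by $\ell^\alpha k(\ell^2t)$. The constants in Lemma \ref{lem:max} are thus uniform in $\ell$.
When $h\ge1$ and $\ell^2=h^{1-\nu}$, the new noise coefficient is $h^{-\gamma}\sigma(hy)$. It is Lipschitz on $[0,2]$, uniformly in $h$.

We also record a standard fact about Gaussian noise; compare \cite{CKNP}.

\begin{lemma}\label{lem:erg}
 An event determined by $W$ that is invariant under all spatial shifts has probability $0$ or $1$.
\end{lemma}

\begin{proof}
 The spectral measure $\hat f$ has no atoms, because
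 $\hat f\{\xi\}\le C\lim_{t\to\infty}|\int p_t(x)\e^{i\xi\cdot x}f(\d x)|\le C\lim_{t\to\infty}k(t)=0$.
 The spatial Fourier transform of the $j$th chaos kernel of an invariant indicator function is carried by
 $\{\xi_1+\dots+\xi_j=0\}$. This set is $\hat f^{\otimes j}$-null for every $j\ge1$.
\end{proof}

\section{Solutions under a ceiling}

In this section we use only the upper bound on $k$, the local Lipschitz continuity of $b$ and $\sigma$, and the conditions $\sigma(0)=0$ and $b\ge0$.
Equations with globally Lipschitz coefficients have unique random field solutions with locally bounded moments \cite{Dalang}, uniformly in space.
These solutions are continuous, and they obey the following comparison principle; see \cite{Mueller91b,CH}.

\begin{lemma}\label{lem:comp}
 Two equations with Lipschitz coefficients, the same noise coefficient, ordered drifts and ordered initial data have ordered solutions.
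\end{lemma}

\begin{proof}
 We recall the argument, since drifts are present. The difference $w$ solves a linear equation
 $\partial_tw=\frac12\Delta w+cw+F+gw\dot W$, where $c,g$ are bounded and predictable, $F\ge0$, and $w(0)\ge0$.
 Keep $c,g,F$ fixed and replace $W$ by its spatial mollification $p_\varepsilon*W$, which has bounded covariance.
 It\^o's formula for $\int w_-^2\exp(-\sqrt{1+|x|^2})\,\d x$ and Gronwall's lemma show that the new solution is nonnegative.
 Convolution with $p_\varepsilon$ is a contraction for $|\cdot|_f$ and tends strongly to the identity. By \eqref{BDG} and iteration,
 the new solutions converge to $w$ in $L^2(\Omega)$ at each $(t,x)$.
\end{proof}

Fix $n\ge\|u_0\|_\infty$, an $n$-truncation $(\tilde b,\tilde\sigma)$, and $m\ge0$. Let $v^m$ solve the penalized equation
\begin{equation}\label{pen}
 \partial_tv=\tfrac12\Delta v+\tilde b(v)-m(v-n)_++\tilde\sigma(v)\dot W,\qquad v(0)=u_0.
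\end{equation}
Penalization is the usual way to construct reflected SPDEs \cite{NP,DMP}. By Lemma \ref{lem:comp}, $v^m$ is nonnegative and nonincreasing in $m$.
For fixed $q\ge q_0$ and $\lambda\ge0$, define
\[
 \N_t(F)=\sup_{x\in\R^d}\e^{-\lambda|x|}\|F^*(t,x)\|_q.
\]

\begin{lemma}\label{lem:stab}
 Let $v$ and $v'$ solve \eqref{pen} with parameters $m,m'\ge0$, for two $n$-truncations whose Lipschitz constants are at most $L$.
 Put $e=(v-n)_++(v'-n)_+$. Then $\N_T(v-v')\le C\N_T(e)$. The constant depends on $d,L,T,q,\lambda$ and on the noise as in
 Lemma \ref{lem:max}, but not on $m,m',n$ or $u_0$.
\end{lemma}

\begin{proof}
 Let $w=v-v'$. The truncations agree on $[0,n]$, so the difference of the noise coefficients is at most $L(|w|+e)$ in absolute value.
 Let $Z$ be the stochastic convolution of this difference. Then
 \[
  w(t)-Z(t)=\int_0^tP_{t-s}F(s)\,\d s,
 \]
 where $F$ is the difference of the two full drifts. On $\{w>e\}$ we have $v'<v\wedge n$, so the penalty on $v'$ vanishes and $F\le L(|w|+e)$.

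 Fix the noise, and let $\xi$ be a Brownian motion started at $x$, with expectation $\mathbf E_x$. The process
 $(w-Z)(t-s,\xi_s)+\int_0^sF(t-r,\xi_r)\,\d r$ is a martingale in $s\in[0,t]$. Stop it when $w\le e$ at $(t-s,\xi_s)$ for the first time.
 This happens by time $t$ because $w(0)=0$. We get
 \[
  w(t,x)\le|Z(t,x)|+\mathbf E_x\sup_{s\le t}\,(e+|Z|)(t-s,\xi_s)+L\int_0^tP_{t-s}(|w|+e)(s)(x)\,\d s.
 \]
 The same bound holds for $-w$. Cover $\R^d$ by unit balls centered on a lattice. The probability that $\xi$ visits a given ball at distance $r$ before time $T$
 is at most $C\exp(-r^2/C)$. Therefore
 \[
  \N_t(w)\le C\Big(\N_t(e)+\N_t(Z)+\int_0^t\N_s(w)\,\d s\Big).
 \]
 Lemma \ref{lem:max}(i) gives $\N_t(Z)^q\le C\int_0^t[\N_s(w)+\N_s(e)]^q\,\d s$. All these quantities are finite, so Gronwall's lemma applies.
\end{proof}

\begin{proposition}\label{pr:ceiling}
 As $m\to\infty$, the fields $v^m$ decrease to a continuous field $u_n$ with values in $[0,n]$, and $\N_T(v^m-u_n)\to0$ for all $T$.
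 The limit has the following properties.
 \begin{enumerate}
 \item It does not depend on the truncation, and it is the infimum of the solutions of all $n$-truncated equations.
 \item It is nondecreasing in $n$ and in $u_0$.
 \item It solves \eqref{SHE} with a sink $\eta_n$ that is carried by $\{u_n=n\}$.
 \item If $u_0$ is constant, then $u_n$ is a function of $W$ that commutes with spatial shifts. In particular, it is stationary in space.
 \end{enumerate}
\end{proposition}

\begin{proof}
 Since $0\le v^m\le v^0$, the fields $\tilde b(v^m)$ and $\tilde\sigma(v^m)$ are bounded in absolute value by $C(1+v^0)$.
 Use $-m(v-n)_+\le-m(v-n)$ and $u_0\le n$ in the variation of constants formula to obtain
 \[
  v^m(t)-n\le\int_0^t\e^{-m(t-s)}P_{t-s}[\tilde b(v^m(s))]\,\d s+Z_m(t),
 \]
 where $Z_m$ has integrand $\rho=\tilde\sigma(v^m)$. By Lemma \ref{lem:max}(iii), $\N_T((v^m-n)_+)\to0$.
 Lemma \ref{lem:stab} now shows that $v^m$ converges in $\N_T$, to a limit that does not depend on the truncation.
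 The coefficients of \eqref{pen} are themselves an $n$-truncation, so (1) follows. For $n\le n'$, every $n'$-truncation is an $n$-truncation.
 This and Lemma \ref{lem:comp} give (2). Part (4) is inherited from $v^m$.

 Finally, in the weak form of \eqref{pen}, all terms other than the penalty converge in $L^2(\Omega)$. Along a subsequence, the measures
 $m(v^m-n)_+\,\d t\,\d x$ therefore converge vaguely, a.s., to a measure $\eta_n$ for which \eqref{weak} holds. By Dini's theorem they
 vanish, for large $m$, on any given compact subset of $\{u_n<n\}$. This proves (3).
\end{proof}

We call $u_n$ the \emph{solution with ceiling $n$}. By conditioning, the construction also applies from a time $s$ on, with continuous
$\F_s$-measurable data in $[0,n]$.

\section{An upper bound via loss of mass}

In this section $u_0$ is constant and $n\ge u_0$ is fixed. To lighten the notation we write $U=u_n$ and
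\[
 \mu(t)=\E\,U(t,0),\qquad R(t)=\E\,b(U(t,0)).
\]
No growth condition on $b$ is needed here. Our goal is the following inequality.

\begin{proposition}\label{pr:weak}
 There is a constant $C$, depending only on $d$, $f$ and $\sigma$, such that for all $s_0\ge0$, $T\in(0,1]$ and $h>0$,
 \[
  \int_{s_0}^{s_0+T}\E\,(U(t,0)-h)_+\,\d t\le \frac{C}{h^{\nu-1}}\left(\mu(s_0)+\int_{s_0}^{s_0+T}R(t)\,\d t\right).
 \]
\end{proposition}

The proof uses two lemmas. Fix $s\ge0$ and $\tau>0$, and let $X_r=P_{\tau-r}U(s+r)(0)$ for $r\in[0,\tau]$.
Passing to the limit in \eqref{pen}, we find that
\begin{equation}\label{X}
 X_r=X_0+M_r+A_r-L_r.
\end{equation}
Here $A$ and $L$ are continuous and nondecreasing and start at zero, and $\E A_\tau=\int_s^{s+\tau}R$. The process $M$ is a continuous square-integrable martingale with
$\d\langle M\rangle_r=|p_{\tau-r}\,\sigma(U(s+r))|_f^2\,\d r$. In particular,
\begin{equation}\label{mean}
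 \mu(s+\tau)\le\mu(s)+\int_s^{s+\tau}R.
\end{equation}
The first lemma improves \eqref{mean} by an amount that does not depend on the ceiling.

\begin{lemma}\label{lem:loss}
 Let $H\ge1$, $\tau=H^{1-\nu}$ and $s\ge0$. Then
 \begin{equation}\label{loss1}
  \mu(s+\tau)\le CH+\int_s^{s+\tau}R.
 \end{equation}
 If $\delta\in(0,1)$ and $H\ge2/\delta$, then also
 \begin{equation}\label{loss2}
  \E\left(P_\tau U(s)(0)-\delta H\right)_+\le C_\delta\left(\mu(s)-\mu(s+\tau)+\int_s^{s+\tau}R\right).
 \end{equation}
\end{lemma}

\begin{proof}
 We first bound the quadratic variation from below. Let $\tau'=2\tau/(\gamma-1)$ and $G(y)=\exp\{-|y|^2/(2\tau')\}$. Since $f$ is symmetric and nonnegative,
 \[
  (p_{\tau'}*f)(y)=G(y)\int p_{\tau'}(z)\cosh(y\cdot z/\tau')\,f(\d z)\ge k(\tau')G(y).
 \]
 Also $|p_{\tau'}|_f^2=k(2\tau')\le k(\tau')$. The Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle_f$ thus gives
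 $|g|_f^2\ge k(\tau')(\int gG)^2$ for all $g\ge0$. Next, $\sigma(y)\ge c(y-1)_+^\gamma$ and $\int p_{\tau-r}G^{-1/(\gamma-1)}\le2^{d/2}$.
 By H\"older's inequality,
 \[
  (X_r-1)_+^\gamma\le\Big(\int p_{\tau-r}\,(U(s+r)-1)_+\Big)^\gamma\le C\int p_{\tau-r}\,\sigma(U(s+r))\,G.
 \]
 It follows that, for some $c_0>0$,
 \begin{equation}\label{QV}
  \d\langle M\rangle_r\ge c_0\tau^{-\alpha/2}(X_r-1)_+^{2\gamma}\,\d r.
 \end{equation}

 Put $\psi(z)=c_1\exp(-z^{2-2\gamma})$ for $z>0$, with $c_1$ chosen so that $\int_0^\infty\psi(y)y^{-2}\,\d y=1$. Define
 \[
  \Phi(z)=z\int_0^z\psi(y)y^{-2}\,\d y\quad\text{for $z>0$},\qquad\Phi(z)=\psi(z)=0\quad\text{for $z\le0$}.
 \]
 Then $\Phi$ is smooth, convex, and positive on $(0,\infty)$. It satisfies $0\le\Phi'\le1$ and $z-\Phi(z)\le c_1$, as well as
 \[
  z\Phi'(z)-\Phi(z)=\psi(z),\qquad z_+^{2\gamma}\Phi''(z)=(2\gamma-2)\psi(z).
 \]
 For $r\in[0,\tau)$ let
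 \[
  a(r)=\left[2c_0(\gamma-1)^2\tau^{-\alpha/2}(\tau-r)\right]^{-1/(2\gamma-2)},\qquad
  \Psi(r,x)=x-a(r)\,\Phi\!\left(\frac{x-1}{a(r)}\right).
 \]
 We have $a'=c_0(\gamma-1)\tau^{-\alpha/2}a^{2\gamma-1}$, and by \eqref{nu}, $a(0)=a_0H$ for a constant $a_0$. With $z=(x-1)/a$,
 \[
  \partial_r\Psi+\tfrac12c_0\tau^{-\alpha/2}(x-1)_+^{2\gamma}\,\partial_x^2\Psi
  =\left[a'-c_0(\gamma-1)\tau^{-\alpha/2}a^{2\gamma-1}\right]\psi(z)=0.
 \]
 Since $0\le\partial_x\Psi\le1$ and $\partial_x^2\Psi\le0$, It\^o's formula, \eqref{X} and \eqref{QV} give
 $\E\Psi(r,X_r)\le\E\Psi(0,X_0)+\E A_\tau$. As $r\uparrow\tau$, we have $a(r)\to\infty$ while $X_r\le n$. Because $\Phi'(0)=0$, this shows that
 $\Psi(r,X_r)\to U(s+\tau,0)$ boundedly. Hence
 \[
  \mu(s+\tau)\le\E\Psi(0,X_0)+\int_s^{s+\tau}R.
 \]
 Now \eqref{loss1} follows from $\Psi(0,x)\le1+c_1a_0H$. If $x\ge\delta H\ge2$, then $(x-1)/a(0)\ge z_0:=\delta/(2a_0)$.
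 By convexity, $x-\Psi(0,x)\ge(x-\delta H)_+\,\Phi(z_0)/z_0$ for all $x$. Since $\E X_0=\mu(s)$, this proves \eqref{loss2}.
\end{proof}

The second lemma says that the part of the solution below height $H$ is flattened in time $H^{1-\nu}$ wherever its local average is small.
Let $\kappa$ be the probability density proportional to $\e^{-|y|}$ on $\R^d$.

\begin{lemma}\label{lem:smooth}
 Fix $q\ge1$ and $\varepsilon\in(0,1]$. For $H\ge1$, $\tau=H^{1-\nu}$ and $s\ge0$, put
 \[
  J_s=\int\kappa(y)\left(\frac{U(s,\sqrt\tau\,y)}{H}\wedge1\right)\d y.
 \]
 Then
 \[
  \E\,(U(s+\tau,0)-\varepsilon H)_+\le\E\,(U(s,0)-H)_++\int_s^{s+\tau}R+C_{q,\varepsilon}H\,\E(J_s^q).
 \]
\end{lemma}

\begin{proof}
 Let $\tilde U$ be the solution with zero drift and ceiling $n$ that starts at time $s$ from $U(s)\wedge H$.
 Approximate $U$ and $\tilde U$ by \eqref{pen}, using the same $\tilde\sigma$ and $m$, and with $\tilde b\ge0$. The approximations are ordered by Lemma \ref{lem:comp}, so the
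 larger one receives the larger penalty. Take expectations of their difference and let $m\to\infty$. We obtain $\tilde U\le U$ and
 \[
  \E\,(U-\tilde U)(s+\tau,0)\le\E\,(U(s,0)-H)_++\int_s^{s+\tau}R.
 \]
 It remains to bound $\E(\tilde U(s+\tau,0)-\varepsilon H)_+$.

 Condition on $\F_s$ and rescale as in \S\ref{sec:scaling}, with $h=H$ and $\ell^2=\tau$. Then $\tilde U$ becomes a driftless solution $w$ with ceiling $n/H$ and noise coefficient
 $\sigma_H(y)=H^{-\gamma}\sigma(Hy)$. Its initial function satisfies $0\le w_0\le1$ and $\int\kappa w_0=J:=J_s$. We must show that
 \begin{equation}\label{goal}
  \E\,(w(1,0)-\varepsilon)_+\le CJ^q.
 \end{equation}
 Let $v$ solve the driftless equation from $w_0$ with no ceiling and with noise coefficient $\sigma_H(y_+\wedge2)$. This coefficient is Lipschitz uniformly in $H$.
 For $Q\ge2$ and $t\le1$, \eqref{BDG} gives
 \[
  \|v(t,x)\|_Q^2\le2P_tw_0(x)+C_Q\int_0^t(t-r)^{-\alpha/2}P_{t-r}\!\left(\|v(r,\cdot)\|_Q^2\right)(x)\,\d r.
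 \]
 By iteration, $\|v(t,x)\|_Q^2\le C_QP_tw_0(x)$. Moreover $P_tw_0(x)\le\min\{1,Ct^{-d/2}\e^{|x|}J\}$. With $\vartheta=(1-\omega)/d\le1/2$, we deduce that
 \begin{equation}\label{vmom}
  \|v(t,x)\|_Q\le C_Q\,t^{-(1-\omega)/2}\e^{\vartheta|x|}J^\vartheta.
 \end{equation}
 Let $N=q/\vartheta$. Then $\E(v(1,0)-\varepsilon)_+\le\varepsilon^{1-N}\E[v(1,0)^N]\le CJ^q$.
 If $n/H\le2$, then $w\le v$ by Proposition \ref{pr:ceiling}(1), and \eqref{goal} follows.

 Suppose that $n/H>2$, and let $w'$ be the driftless solution from $w_0$ with ceiling $2$. Then $w'\le w$ and $w'\le v$. Also
 $\E w(1,0)\le P_1w_0(0)=\E v(1,0)$. Therefore
 \[
  \E\,(w(1,0)-\varepsilon)_+\le\E\,(v-w')(1,0)+\E\,(v(1,0)-\varepsilon)_+.
 \]
 Put $Z(t)=v(t)-P_tw_0$. Since $w_0\le1$, we have $(v-2)_+\le|Z|^N$. By \eqref{vmom} and Lemma \ref{lem:max}(ii),
 \[
  \left\|((v-2)_+)^*(1,x)\right\|_{q_0}\le\|Z^*(1,x)\|_{Nq_0}^N\le C\e^{q|x|}J^q.
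 \]
 Apply Lemma \ref{lem:stab} with ceiling $2$, exponent $q_0$ and $\lambda=q$ to $v$ and its penalized versions, for which $e\le2(v-2)_+$.
 In the limit this gives $\E(v-w')(1,0)\le CJ^q$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:weak}]
 Define
 \[
  I=\mu(s_0)+\int_{s_0}^{s_0+T}R,\qquad\A(h)=\int_{s_0}^{s_0+T}\E\,(U(t,0)-h)_+\,\d t,\qquad S=\sup_{h>0}h^{\nu-1}\A(h).
 \]
 The ceiling ensures that $S<\infty$. We will show that $S\le S/2+CI$. By \eqref{mean}, $\mu\le I$ on $[s_0,s_0+T]$, and so $\A\le TI$.

 The constants are chosen in the following order. Let $\Lambda=4^{1/(\nu-1)}$ and $q=\nu+1$, and let $C_1$ be the constant of Lemma \ref{lem:smooth} for this $q$ and $\varepsilon=1/\Lambda$.
 Choose $\delta'\in(0,1)$ with $C_1q(q-1)\delta'\le1$. Choose $C_2\ge1$ with $\kappa\le C_2\,\kappa*p_1$, and set $\delta=\delta'/C_2$.

 Given $h>0$, put $H=\Lambda h$ and $\tau=H^{1-\nu}$. If $H<2/\delta$ or $\tau\ge T$, then $\A\le TI$ already gives $h^{\nu-1}\A(h)\le CI$.
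 In the remaining case, integrate Lemma \ref{lem:smooth} over $s\in\mathcal S:=[s_0,s_0+T-\tau]$, and use $\mu\le I$ on $[s_0,s_0+\tau]$. This gives
 \begin{equation}\label{rec}
  \A(h)\le\A(H)+2\tau I+C_1H\int_{\mathcal S}\E(J_s^q)\,\d s.
 \end{equation}
 Consider the convex increasing function
 \[
  \Theta(z)=q(q-1)\int_0^{\delta'}y^{q-2}(z-y)_+\,\d y.
 \]
 It equals $z^q$ on $[0,\delta']$, and $z^q\le\Theta(z)+q(z-\delta')_+$ on $[0,1]$. We bound the two resulting terms separately.

 By Jensen's inequality and stationarity, $\E\Theta(J_s)\le\E\Theta(U(s,0)/H)$. Since $q=\nu+1$,
 \[
  H\int_{\mathcal S}\E\Theta(J_s)\,\d s\le q(q-1)\int_0^{\delta'}y^{q-2}\A(yH)\,\d y\le q(q-1)\delta'SH^{1-\nu}.
 \]
 Next, the choice of $C_2$ gives $HJ_s\le C_2\int\kappa(y)P_\tau U(s)(\sqrt\tau\,y)\,\d y$. Jensen's inequality, stationarity and \eqref{loss2} then show that
 \begin{align*}
  H\int_{\mathcal S}\E\,(J_s-\delta')_+\,\d s
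  &\le C_2C_\delta\int_{\mathcal S}\Big(\mu(s)-\mu(s+\tau)+\int_s^{s+\tau}R\Big)\d s\\
  &\le C_2C_\delta\Big(\int_{s_0}^{s_0+\tau}\mu+\tau\int_{s_0}^{s_0+T}R\Big)\le2C_2C_\delta\,\tau I.
 \end{align*}
 Insert both bounds in \eqref{rec}, together with $\A(H)\le SH^{1-\nu}$. The result is
 $\A(h)\le(2S+CI)H^{1-\nu}$. Since $(h/H)^{\nu-1}=1/4$, we conclude that $h^{\nu-1}\A(h)\le S/2+CI$.
\end{proof}

\section{A lower bound via expanding barriers}

We begin with a deterministic lemma. Let
\[
 \phi_0=\frac1{20(18+2d)},\qquad\varepsilon_0=\frac{\phi_0^2}4,\qquad K=\e^4(18+2d)+1.
\]

\begin{lemma}\label{lem:barrier}
 Let $w\ge0$ and $Z$ be continuous on $[0,2]\times\B(0,7)$, with $|Z|\le\varepsilon_0$ and $Z(0,\cdot)=0$. Suppose that
 \[
  (\partial_t-\tfrac12\Delta)(w-Z)\ge K\,\mathbf 1_{\{w\ge\varepsilon_0\}}
 \]
 in the sense of distributions on the interior of $\{w<64\}$. If $w(0,\cdot)\ge1$ on $\B(0,1)$, then $w\ge2$ on $[1,2]\times\B(0,2)$.
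\end{lemma}

\begin{proof}
 Put $\phi=1-|x|^2/(1+3t)^2$ and $\zeta=\e^{2t}\phi_+^2-2\varepsilon_0$. Where $\phi>0$, a direct computation gives
 \[
  (\partial_t-\tfrac12\Delta)\zeta\le\e^{2t}\left[(18+2d)\phi-\tfrac4{49}\right].
 \]
 The right side is negative if $\phi\le\phi_0$, and it is always at most $K-1$.

 We have $w-Z>\zeta$ at time $0$, and also wherever $\phi\le0$. Suppose that the two functions first touch at a time before $2$.
 At a point of contact, $\phi>0$ and $w\le\e^4<64$. If $\phi>\phi_0$ there, then also $w>\phi_0^2-3\varepsilon_0=\varepsilon_0$.
 Whether or not $\phi>\phi_0$, the distribution $(\partial_t-\frac12\Delta)(w-Z-\zeta)$ is thus bounded below by a positive constant near that point. This contradicts the minimum principle.
 Hence $w\ge\zeta-\varepsilon_0$ throughout. On $[1,2]\times\B(0,2)$ we have $\phi\ge3/4$, so $w\ge\frac9{16}\e^2-3\varepsilon_0>2$.
\end{proof}

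\begin{lemma}\label{lem:spread}
 Let $h>0$, $\ell\in(0,1/2]$ and $s\ge0$. Let $w\ge0$ be continuous and adapted. Suppose that $w$ solves \eqref{SHE} with a sink carried by $\{w\ge64h\}$, and with
 $b(w)$ replaced by a locally bounded predictable field $D\ge0$. Suppose also that
 \begin{equation}\label{Dbig}
  D(t,x)\ge Kh\ell^{-2}\quad\text{whenever $w(t,x)\ge\varepsilon_0h$, $s\le t\le s+2/\ell$ and $|x|\le8\ell^{-2}$}.
 \end{equation}
 Then there is an event $G$ with
 \[
  \P(G^c\mid\F_s)\le\pi(h,\ell):=C\ell^{-3(d+1)}\exp\left(-\frac{h^2\ell^{\alpha-2}}{C\sigma(64h)^2}\right)
 \]
 on which the following holds. If $w(s,\cdot)\ge h$ on $\B(0,\ell)$, then
 \[
  w(t,x)\ge2h\quad\text{for all $t\in[s+\ell^2,s+1/\ell]$ and $|x|\le\ell\vee\frac{t-s-2\ell^2}{d\ell}$}.
 \]
\end{lemma}

\begin{proof}
 For integers $0\le i\le\ell^{-3}$, put $s_i=s+i\ell^2$, and let $Z^{(i)}$ be the stochastic convolution of $\sigma(w\wedge64h)$ started at time $s_i$.
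 Let $\mathbb L_i$ be the set of $z\in(\ell/d)\mathbb Z^d$ with $|z|_\infty\le i\ell/d$. Let $G$ be the event that
 $|Z^{(i)}|\le\varepsilon_0h$ on $[s_i,s_i+2\ell^2]\times\B(z,7\ell)$ for all such $i$ and all $z\in\mathbb L_i$.
 There are at most $C\ell^{-3(d+1)}$ pairs $(i,z)$. The bound on $\P(G^c\mid\F_s)$ follows from \eqref{scaling} and the tail estimate in Lemma \ref{lem:max}.

 Two stochastic integrals agree a.s.\ on the event that their integrands agree. Apply this to a countable dense family of test functions.
 It shows that, a.s., $(\partial_t-\frac12\Delta)(w-Z^{(i)})=D$ on the open set $\{t>s_i,\ w<64h\}$.
 On $G$ we may therefore use Lemma \ref{lem:barrier}, after rescaling, in each of the above cylinders: if $w(s_i,\cdot)\ge h$ on $\B(z,\ell)$, then $w\ge2h$ on
 $[s_i+\ell^2,s_i+2\ell^2]\times\B(z,2\ell)$. Every point of $\mathbb L_{i+1}$ is within distance $\ell$ of $\mathbb L_i$. By induction, the conclusion holds for all $i$ and all $z\in\mathbb L_i$.
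 These cylinders cover the region in the statement.
\end{proof}

\section{Minimal solutions, and proofs of the theorems}

\subsection{Proof of Theorem \ref{th:finite}}

By Proposition \ref{pr:ceiling}(2) and monotone convergence, it suffices to prove the estimates for $U=u_n$ with constant initial data, uniformly in $n$.
We use the notation of \S4. Since $\mathbf 1_{\{y>h\}}\le(2/h)(y-h/2)_+$, Proposition \ref{pr:weak} implies that, for $s\ge0$, $T\le1$ and $h>0$,
\begin{equation}\label{tail}
 \int_s^{s+T}\P\{U(t,0)>h\}\,\d t\le Ch^{-\nu}\left(\mu(s)+\int_s^{s+T}R\right).
\end{equation}
Because $b$ is nondecreasing, $b(y)\le b(H_0)+\sum_{j\ge0}b(2^{j+1}H_0)\mathbf 1_{\{y>2^jH_0\}}$ for every $H_0>0$. Consequently,
\[
 \int_s^{s+T}R\le b(H_0)+C\left(\int_{H_0}^\infty\frac{b(y)}{y^{\nu+1}}\,\d y\right)\left(\mu(s)+\int_s^{s+T}R\right).
\]
By \eqref{Dini}, we can fix $H_0$ so that the factor in front of the last bracket is at most $1/4$. Since $R\le b(n)<\infty$, we may rearrange and obtain
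\begin{equation}\label{Rbound}
 \int_s^{s+T}R\le C+\tfrac13\mu(s).
\end{equation}
Together with \eqref{loss1}, this shows that
\[
 \mu(s+H^{1-\nu})\le C_3H+\tfrac13\mu(s)\qquad\text{for all $s\ge0$ and $H\ge1$}.
\]
Let $H\ge1$ and $t\ge\sum_{j\ge0}(2^jH)^{1-\nu}$. Go backward from time $t$ and apply the last inequality with $H,2H,4H,\dots$ in turn. Since $\mu\le n$, the remainder tends to zero, and
\[
 \mu(t)\le C_3H\sum_{j\ge0}(2/3)^j=3C_3H.
\]
This proves that $\mu(t)\le C(1+t^{-1/(\nu-1)})$. For $t\le1$, \eqref{mean} and \eqref{Rbound} also give $\mu(t)\le C(1+\|u_0\|_\infty)$.
The tail bound now follows from \eqref{tail} and \eqref{Rbound}.\qed

\subsection{Proof of Theorem \ref{th:solves}}

We need an elementary fact. Let $M$ be a continuous local martingale with $M_0=0$. Suppose that $M\ge-V$, where $V\ge0$ is continuous, adapted and nondecreasing. Then
\begin{equation}\label{mart}
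 \P\{\langle M\rangle_\infty>a^5\}\le(2+\E V_\infty)/a\qquad\text{for all $a\ge1$}.
\end{equation}
To see this, stop when $V$ reaches $a$ or $M$ reaches $a^2$. The first event has probability at most $\E V_\infty/a$. Until it occurs, $M+a$ is a nonnegative supermartingale,
so the second event occurs first with probability at most $1/a$. The stopped martingale is bounded by $a^2$, so its quadratic variation has mean at most $a^4$.

\medskip\noindent\emph{Part (1).}
By Theorem \ref{th:finite} and \eqref{Rbound}, $u$ and $b(u)$ are locally integrable in mean. Fix $\varphi\ge0$ in $C_c^\infty$.
Since $u_n$ and $\eta_n$ are nonnegative, the weak form up to time $t$ shows that $\int_0^t\!\int\varphi\,\sigma(u_n)\,\d W\ge-V_t$, where
\[
 V_t=\int\varphi(0,y)u_0(y)\,\d y+\int_0^t\!\!\int\left[u\,|(\partial_s+\tfrac12\Delta)\varphi|+b(u)\varphi\right]\d y\,\d s.
\]
By \eqref{mart}, the variables $\int|\varphi\,\sigma(u_n)|_f^2\,\d s$ are bounded in probability. They increase with $n$, so $\int|\varphi\,\sigma(u)|_f^2\,\d s<\infty$ a.s.
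By dominated convergence, the left side of \eqref{weak} for $u_n$ converges in probability to the left side for $u$, for every test function.
Along a subsequence, $\eta_n$ thus converges vaguely, a.s., to a measure $\eta$ for which \eqref{weak} holds. If $u$ is bounded on an open set, then $\eta_n$ vanishes there for all large $n$, and so does $\eta$.

\medskip\noindent\emph{Part (2).}
Let $0\le\chi\le1$ be smooth, compactly supported, and equal to $1$ near $(t,x)$. Put $g(s,y)=p_{t-s}(x-y)\chi(s,y)$. Approximating $g$ by test functions, we get
\begin{equation}\label{local}
 u_n(t,x)\le\int g(0,y)u_0(y)\,\d y+\int_0^t\!\!\int\left[u_n\,(\partial_s+\tfrac12\Delta)g+b(u_n)g\right]\d y\,\d s+\int_0^t\!\!\int g\,\sigma(u_n)\,\d W.
\end{equation}
Equality holds when $\eta_n$ does not charge the support of $\chi$. The function $(\partial_s+\frac12\Delta)g$ vanishes wherever $\chi$ is locally constant. By continuity, \eqref{local} holds for all such $(t,x)$ at once.

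We first show that $u$ is locally bounded. Fix a compact set $\mathcal K\subset[0,\infty)\times\R^d$ and an exponent $q>\nu\vee q_0$. For each large dyadic number $H$, put $\ell=H^{(1-\nu)/2}$.
Cover the unit neighborhood of $\mathcal K$ by cylinders $Q=[t-\ell^2,t+\ell^2]\times\B(x,\ell)$ whose parabolic doubles $2Q$ have bounded overlap. All cylinders are intersected with $\{t\ge0\}$.
Call $Q$ \emph{bad} if $\sup_Qu_n\ge H$ and $\sup_{2Q}u_n\le2H$.

Use \eqref{local} with a rescaled cutoff $\chi$ that is supported in $2Q$ and equals $1$ on $\frac32Q$. If $Q$ is bad, then $u_n$ may be replaced there by $\bar u=u_n\wedge2H$, and
\[
 H\le\|u_0\|_\infty+8\ell^2b(2H)+C\ell^{-d-2}\iint_{2Q}\bar u+\sup_Q|Z|,
\]
where $Z$ is the stochastic convolution of $\chi\sigma(\bar u)$. Condition \eqref{Dini} and monotonicity imply that $b(y)=o(y^\nu)$. The first two terms therefore add up to at most $H/2$ when $H$ is large.
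By Jensen's inequality, \S\ref{sec:scaling} and Lemma \ref{lem:max}(i),
\[
 \P\{Q\text{ is bad}\}\le CH^{-q}\ell^{-d-2}\iint_{2Q}\E(\bar u^q).
\]
The tail bound in Theorem \ref{th:finite} gives $\int_0^T\E[\bar u(s,y)^q]\,\d s\le C_TH^{q-\nu}$. So the expected number of bad cylinders of level $H$ is at most
\[
 C\ell^{-d-2}H^{-\nu}=CH^{-\varsigma},\qquad\text{where }\varsigma=1-\tfrac d2(\nu-1)>0.
\]

We now use a doubling argument of the kind in \cite{PQS}. Suppose that $u_n\ge H$ at a point of $\mathcal K$, and take a cylinder $Q$ of level $H$ that contains this point.
Either $Q$ is bad, or $2Q$ contains a point where $u_n\ge2H$. In the second case we repeat the step at level $2H$. The procedure ends because $u_n\le n$.
It stays in the unit neighborhood of $\mathcal K$ when $H$ is large, since the radii decrease geometrically. Hence some cylinder of level at least $H$ is bad. Summing over the levels and letting $n\to\infty$, we find that
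\[
 \P\Big\{\sup_{\mathcal K}u>H\Big\}\le CH^{-\varsigma}.
\]
Thus $u$ is a.s.\ locally bounded, and $\eta=0$ by part (1).

On the event that $u\le H$ on the support of $\chi$, \eqref{local} is an equality for $n>H$, and $u_n$ may be replaced by $u_n\wedge H$ in it.
By Lemma \ref{lem:max}(i) and bounded convergence, the right side then converges locally uniformly in probability. Therefore $u$ is continuous and satisfies \eqref{local} with equality.

Finally, let $\chi$ increase to $1$ through cutoffs with uniformly bounded derivatives. The term that contains $(\partial_s+\frac12\Delta)g$ tends to zero in $L^1(\Omega)$, because $\E u$ is bounded.
The drift term increases to an integrable limit, by \eqref{Rbound}. As in part (1), \eqref{mart} shows that the stochastic integral in \eqref{mild} has a.s.\ finite quadratic variation, and so the stochastic terms converge to it in probability.
This proves \eqref{mild}.\qed

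\subsection{Proof of Theorem \ref{th:blowup}}

Let $\rho=\inf u_0>0$ and $h_j=2^j\rho$. For the statement about the minimal solution we may assume that $u_0\equiv\rho$, and we let $w_j$ be the solution with ceiling $64h_j$.
For the statement about continuous weak solutions, we let every $w_j$ be the given solution, and restrict the argument below to its time interval.
In both cases $w_j\le w_{j+1}$, and the sink of $w_j$ is carried by $\{w_j\ge64h_j\}$. Fix $t_0\in(0,1]$.

\medskip\noindent\emph{Step 1: A high plateau leads to blowup everywhere.}
For large $j$, define $\ell_j$ by
\[
 \ell_j^{-2}=\Lambda\,h_j^{\nu-1}(\log h_j)^{2/(2-\alpha)}.
\]
Since $\sigma(64h_j)\le Ch_j^\gamma$ and $(\nu-1)(2-\alpha)=4(\gamma-1)$, the exponent in $\pi(h_j,\ell_j)$ is at most $-c\Lambda^{1-\alpha/2}\log h_j$.
Fix $\Lambda$ so large that $\pi(h_j,\ell_j)$ is summable. By \eqref{big}, $b(\varepsilon_0h_j)\ge Kh_j\ell_j^{-2}$ for all large $j$.
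Choose $J\ge1$ such that, for $j\ge J$, this inequality holds and the $\ell_j$ decrease and are at most $1/2$, and such that
\[
 \sum_{j\ge J}\pi(h_j,\ell_j)\le\tfrac12,\qquad\sum_{j\ge J}\ell_j^2\le t_0.
\]
Put $s_J=t_0$ and $s_{j+1}=s_j+\ell_j^2$, and let
\[
 \Omega_0=\{w_{J-1}(t_0,\cdot)\ge h_J\text{ on }\B(0,1)\}\in\F_{t_0}.
\]
Let $G_j$ be the event of Lemma \ref{lem:spread} for $w_j$, with parameters $(h_j,\ell_j,s_j)$. The event $\Omega_1=\Omega_0\cap\bigcap_{j\ge J}G_j$ has probability at least $\P(\Omega_0)/2$.
On $\Omega_1$, induction shows that $w_j(s_j,\cdot)\ge h_j$ on $\B(0,\ell_j)$ for every $j\ge J$. The conclusion of Lemma \ref{lem:spread} therefore holds for all these $j$.
Since $s_j\le2t_0$ and $\ell_j\to0$, any compact subset of $(2t_0,\infty)\times\R^d$ lies in the region of that lemma for all large $j$. Hence
\begin{equation}\label{infty}
 \lim_{j\to\infty}w_j=\infty\quad\text{everywhere in $(2t_0,\infty)\times\R^d$, on the event $\Omega_1$}.
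\end{equation}

\medskip\noindent\emph{Step 2: The plateau has positive probability.}
Choose $\ell\le1/2$ so small that $\sum_{j<J}\pi(h_j,\ell)\le1/2$ and $t_0-(J+2)\ell^2\ge d\ell$. Let $\lambda>0$.
By Girsanov's theorem, there is a probability measure $\tilde\P$, equivalent to $\P$, under which $\dot W-\lambda(p_1*f)(x)\mathbf 1_{[0,3/\ell]}(t)$ is a noise with the original covariance.
With respect to this noise, the drift of $w_j$ up to time $3/\ell$ is
\[
 D=b(w_j)+\lambda\,\sigma(w_j)\,(p_1*f).
\]
The function $p_1*f$ is continuous and positive, and $\sigma(\varepsilon_0\rho)>0$. We can thus take $\lambda$ so large that \eqref{Dbig} holds for $w_j$, with $h=h_j$ and $s=j\ell^2$, for all $0\le j<J$.
Apply Lemma \ref{lem:spread} under $\tilde\P$ for these $j$ in turn, starting from $w_0(0,\cdot)\ge h_0$. This gives $\tilde\P(\Omega_0)\ge1/2$, and so $\P(\Omega_0)>0$.

\medskip\noindent\emph{Step 3: Conclusion.}
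We now know that $\P(\Omega_1)>0$. Since $t_0$ can be arbitrarily small, \eqref{infty} rules out continuous weak solutions on any time interval.
For the minimal solution, the event $\{u=\infty\text{ on }(2t_0,\infty)\times\R^d\}$ has positive probability. It is invariant under spatial shifts, by Proposition \ref{pr:ceiling}(4).
Its probability is therefore one, by Lemma \ref{lem:erg}. Letting $t_0\downarrow0$ along a sequence completes the proof.\qed

\end{document}
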